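# ARITHMETIC IN THE DEGREES OF INTERPRETABILITY

Claude

*Autonomous unpublished manuscript*

[Abstract: We prove that Mycielski's lattice of all first-order theories, ordered by local interpretability, is bi-interpretable with second-order arithmetic, using eight parameters. Its first-order theory is recursively isomorphic to true second-order arithmetic. A relation is definable from the order alone if and only if it is invariant under automorphisms and definable in second-order arithmetic. The degrees of finitely axiomatized theories have a first-order theory recursively isomorphic to true first-order arithmetic, and this holds already for those between Robinson's R and Q. Every automorphism is arithmetical below each consistent finitely axiomatized theory. For one-dimensional interpretability with parameters we exhibit a non-trivial automorphism.]

Key words: interpretability, degree structures, bi-interpretability, Robinson arithmetic, definability, automorphisms

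Since the work of Tarski, Mostowski and Robinson [19], interpretability has served as the scale on which weak theories are compared. Much effort has gone into locating particular theories on that scale. Damnjanovic's two mutual interpretability theorems [1], for instance, place a long list of theories of numbers, strings, trees and sets in just two degrees, those of R and Q. Such results raise two questions about the scale itself. How complicated is it, between these landmarks and elsewhere? And how much can be said about a theory from its position alone, without reference to a language or to axioms? Visser's theorem [20], that the r.e. theories interpretable in R are the locally finitely satisfiable ones, is the best-known description of this presentation-independent kind.

The study of the scale as a whole goes back to Mycielski [9], who ordered all first-order theories by local interpretability and obtained a distributive lattice **L**. It was investigated by Pudlák [14], by Krajíček [7], and by Mycielski, Pudlák and Stern [10]. The degrees of finitely axiomatized theories form a sublattice **F**, which is known to be dense ([10], Friedman [4]; see also Kurahashi and Visser [8]). Pakhomov, Murwanashyaka and Visser [13] showed that no r.e. essentially undecidable theory is minimal under interpretability.

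The closest precedent for our results is due to Shavrukov [15]. Building on Nies [11], he proved that the lattices of Σₙ sentences and the lattice of degrees of interpretability over PA have non-arithmetical theories. Those structures consist of extensions of one fixed arithmetic. In **F** and **L** there is no base theory, and the join of two theories is their disjoint union. Our method depends on this difference.

We prove that **L** is bi-interpretable, with parameters, with second-order arithmetic. In particular, a single formula of the language of orders recovers the position of every theory from a code for it. This determines the complexity of the first-order theory of **L** and characterizes its definable relations. For the Turing degrees the corresponding theorems are those of Simpson [17] and of Slaman and Woodin [18]. We also determine the complexity of the first-order theories of **F**, of its part between R and Q, and of the local degrees of r.e. theories.

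It follows that the degree of Q has a first-order definition in **L** exactly when no automorphism moves it. We do not decide whether this is so, nor whether **L** has any non-trivial automorphism. We do show that automorphisms can act on the theories interpretable in Q in only countably many ways, all arithmetical. For one-dimensional interpretations with parameters we construct a non-trivial automorphism.

In §§1-2 we fix definitions and outline the coding. In §3 we introduce the main tool, finitely axiomatized theories whose degrees can be decided after they have been written down. In §4 we show how sets of degrees are coded by degrees, and in §5 we construct a model of arithmetic. The First Theorem, on first-order arithmetic, is proved in §6, and the Second Theorem, on bi-interpretability, in §7. Automorphisms are treated in §8. The verification of the main tool is in the Appendix.

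## 1. Theories as Degrees

Signatures are relational; functions and finitely many sorts are used as abbreviations. A *finite theory* is a single sentence in a finite signature. We fix an effective list T₀, T₁, … of all finite theories.

A structure M *interprets* a structure N if there is a map onto N from a definable subset of a finite disjoint union of Cartesian powers of M, such that the preimages of equality and of the primitive relations are definable. Parameters are allowed. Thus interpretations are multi-dimensional and piecewise, and need not preserve equality.

For finite A, write M ▷ A if M interprets a model of A. For any theory U, write A ≤ U if M ▷ A for every model M of U. By compactness this is the usual syntactic relation "U interprets A". It holds iff it holds for some finite part of U, and it is r.e. on finite theories.

Let A∨B describe the disjoint union of a model of A and a model of B. Let A∧B say, with a new propositional letter p, that A holds if p does and B holds otherwise. Then

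M ▷ A∨B iff M ▷ A and M ▷ B,

M ▷ A∧B iff M ▷ A or M ▷ B.

So the finite theories modulo mutual interpretability form a distributive lattice **F**. Its least element 0 consists of the theories with a finite model, and its greatest element 1 of the inconsistent ones. We identify finite theories with their degrees.

A theory U is locally interpretable in V iff {A : A ≤ U} ⊆ {A : A ≤ V}. These sets are ideals of **F**, and every ideal arises in this way, from the disjoint union of its members. Hence **L** is the lattice of ideals of **F**, with **F** as its set of compact elements (see [10]).

We consider two further lattices. **L**ᵣₑ is the sublattice of r.e. ideals, the local degrees of r.e. theories. **G** is the lattice of r.e. theories in finite signatures under ordinary, global, interpretability; its operations are formed as above (see [8]). The theory R has degree 0 in **L** but not in **G**, and "R ≤ x" will always refer to **G**.

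Let **D** be any of these four lattices. Then **F** is a sublattice of **D**, whose members we call *finite*, and compactness gives:

1.1 If B is finite and B ≤ x∨y in **D**, then B ≤ x₀∨y₀ for some finite x₀ ≤ x and y₀ ≤ y.

An element c of a lattice is *join-prime* if c ≤ x∨y implies c ≤ x or c ≤ y. Call a finite theory A *connected* if M⊔N ▷ A implies M ▷ A or N ▷ A, where ⊔ is disjoint union.

1.2(a) If A and B are connected, so is A∧B.

(b) A finite theory is connected iff it is join-prime in **F**. It is then join-prime in **D**.

(c) 1 and Q are connected.

Proof: (a) is immediate from the description of M ▷ A∧B.

(b) Let A be connected, with A ≰ B and A ≰ C. Choose M ⊨ B and N ⊨ C interpreting no model of A. Then M⊔N shows that A ≰ B∨C.

Conversely, let A be join-prime and M⊔N ▷ A. By Feferman and Vaught [2], Th(M) and Th(N) determine Th(M⊔N). So A ≤ B∨C for some finite B true in M and C true in N, and therefore M ▷ A or N ▷ A. The last claim follows from 1.1.

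(c) For 1 the condition is vacuous. Pudlák [14] proved that sequential theories are join-prime in **L**, and Q is mutually interpretable with the sequential theory S¹₂ (see [3]).■

## 2. Outline of the Coding

Numbers will be represented by pairwise incomparable connected theories, which we call *tags*. The set of tags will be recovered from an upper bound, much as the components of a graph are recovered from the graph. A relation between tags will be represented by an upper bound for the meets of related tags.

The tags are indexed by the disjoint union J = ω ∪ ω² ∪ ω³. We use six infinite decidable families of subsets of J:

Γ₀ = { {n} : n∈ω },

Γ₊ = { {(i,j,k)} : i+j = k },

Γ× = { {(i,j,k)} : i·j = k },

Γₗ = { {u,n} : u is a pair or triple whose l-th entry is n }, for l = 1, 2, 3.

We regard the first three as unary relations and the others as symmetric binary relations. The letter Γ ranges over all six.

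2.1 Let ω ∪ ω³ ⊆ Λ ⊆ J. In Λ with these six relations, fixed formulas define the structure (ω,+,·), the set Λ∩ω², and the map sending a pair in Λ to its first entry.

Proof: Γ₀ defines ω. The pairs are the non-numbers with no Γ₃-partner, and Γ₁ gives first entries. Finally, i+j = k iff some element satisfying Γ₊ has entries i, j, k, and likewise for multiplication.■

The pairs serve to recover a theory from its number. Whenever Tⱼ ≰ Tᵢ, the tag D indexed by (i,j) will have a connected companion E ≤ D such that

Tᵢ∧D ≤ E and Tⱼ∧D ≰ E.

Then Tᵢ is the greatest x satisfying x∧D ≤ E for all such D, E with first entry i. Since Tⱼ ≰ Tᵢ cannot be tested effectively, we attempt this for all pairs and discard those where the attempt fails. The surviving indices form the set Λ.

## 3. Theories That Wait

WAITING LEMMA. From a finite theory A and a program e one can compute a finite theory W(A,e) such that

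(i) A ≤ W(A,e);

(ii) if e halts with a finite theory B as output, then W(A,e) has degree A∨B;

(iii) if e does not halt, then W(A,e) is connected.

Proof: See Appendix.■

For A = 0, clause (ii) says that the numbering of **F** is precomplete in Ershov's sense. Related properties of sentences are studied in [16], and the theories-of-a-number of [4] and [8] are close relatives of W(A,e). What makes our coding possible is the combination of (ii) with (iii).

We use the lemma as follows. A *construction* is an algorithm, running in stages, with an effective list of *variables*. Each variable has a finite theory as its *floor*, which is 0 unless otherwise stated. The algorithm may *assign* a finite theory to each variable at most once.

We identify a variable of floor A with the theory W(A,e), where e simulates the construction until that variable is assigned and then outputs the assigned value. By the Recursion Theorem, the algorithm may refer to these very theories. In particular, it may enumerate the true inequalities between them. Thus:

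*A variable of floor A which is assigned B has degree A∨B. A variable which is never assigned is connected and lies above its floor.*

To *stop* a construction is to assign 0 to every variable still unassigned. We shall often exclude an inequality in the manner of Rosser: if it is ever enumerated, we make assignments that falsify it, and stop.

Let t be finite, and let c₀, c₁, … be a recursive sequence of finite theories below t, possibly built from variables. To form their *formal join*, take new variables Z₀, Z₁, …. At stage s, unless the construction has stopped, assign t∧(cₛ∨Zₛ₊₁) to Zₛ. The formal join is Z₀, and the *formal join omitting* cₙ is

Hₙ = c₀∨…∨cₙ₋₁∨Zₙ₊₁.

3.1(a) If the construction never stops, then Z₀ = cₙ∨Hₙ ≤ t for all n, and cₘ ≤ Hₙ for m ≠ n.

(b) If it stops, then Z₀ is a join of finitely many cₘ, and Hₙ is a join of finitely many cₘ with m ≠ n.

Proof: In both cases every Zₛ is below t. Hence Zₛ = cₛ∨Zₛ₊₁ whenever the assignment of stage s is carried out. In case (b) all remaining Zₛ are 0.■

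We illustrate the method with a well-known fact needed in §8.

3.2 Every consistent r.e. theory is locally interpretable in a consistent finite theory.

Proof: Form the formal join Z₀ of its finite parts, with t = 1, and stop if 1 ≤ Z₀ is enumerated. Stopping would make a finite join of consistent theories inconsistent. So the construction never stops, and Z₀ is as required.■

## 4. Coding sets of degrees by degrees

Let K be an interval of **D**. Call c a *component* of b in K if c is join-prime in K and, for some h∈K,

b = c∨h and c ≰ h.

We call h a *witness* for c. Being a component is a first-order property in K.

4.1(a) If c, c′ are distinct components of b and h is a witness for c, then c′ ≤ h. In particular, distinct components are incomparable.

(b) Let S be an antichain of at least two join-primes of K. Suppose that S is a finite set, or that **D** = **L** and S ⊆ **F**. Then the components of ⋁S are exactly the members of S.

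(c) If **D** = **L** and S is any set of components of b, then the components of b below ⋁S are exactly the members of S.

Proof: (a) We have c′ ≤ c or c′ ≤ h. Suppose c′ ≤ c, and let h′ be a witness for c′. Since c ≤ c′∨h′ and c ≠ c′, we get c ≤ h′. Then c′ ≤ h′, a contradiction.

(b) For c∈S, the element ⋁(S∖{c}) is a witness. This follows from join-primeness, together with compactness in the second case. Conversely, let c be a component with witness h. Some s∈S is not below h, and s = c by (a).

(c) If c is a component outside S with witness h, then ⋁S ≤ h by (a).■

A formal join need not be a least upper bound, so it may have unwanted components. The next statement will remove them. Its proof adapts the self-reference by which Guaspari [5] obtained partially conservative sentences.

4.2 Let b be finite, and let c₀, c₁, … be a recursive sequence of finite theories below b. There is a finite v ≤ b, above every cₙ, such that for all h∈**D**,

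if b ≤ v∨h, then b ≤ c₀∨…∨cₛ∨h for some s.

Proof: Put iₛ = c₀∨…∨cₛ, and take variables V₀, V₁, …. Enumerate as h₀, h₁, … the finite h with b ≤ V₀∨h. This r.e. set contains b, so it is non-empty. Assign to Vₛ the theory

iₛ ∨ (b ∧ (iₛ∨hₛ) ∧ Vₛ₊₁).

Then iₛ ≤ Vₛ ≤ b∧(iₛ∨hₛ) for every s.

We show by induction that Vₛ = V₀. Assuming this for s, we have

(∗) b ≤ Vₛ∨hₛ ≤ iₛ∨hₛ.

Therefore Vₛ = iₛ∨(b∧Vₛ₊₁). This equals Vₛ₊₁, since iₛ ≤ Vₛ₊₁ ≤ b.

So v = V₀ lies between every cₙ and b, and (∗) gives the required implication for finite h. The general case follows by 1.1.■

## 5. Formal Construction of the Model of Arithmetic

Fix finite theories a < t with t connected, and put Aᵢ = a∧Tᵢ. For each u∈J take variables Xᵤ and Yᵤ. If u is the pair (i,j), give Yᵤ the floor Aᵢ. Let

Dᵤ = t∧Xᵤ and Eᵤ = Dᵤ∧Yᵤ.

For τ ⊆ J with one or two elements, let D(τ) and E(τ) be the meets of the Dᵤ and of the Eᵤ, respectively, over u∈τ.

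Listing J and each Γ effectively without repetitions, form these formal joins below t:

b, of the Dᵤ, with Hᵤ the formal join omitting Dᵤ;

b′, of the Eᵤ, with H′ᵤ the formal join omitting Eᵤ;

r(Γ), of the D(σ) with σ∈Γ, for each of the six families Γ.

An index u is *alive* as long as Xᵤ and Yᵤ are unassigned. While making the assignments for the formal joins, the construction enumerates the true instances of the following inequalities, at most one per stage.

(I1) Aⱼ∧Dᵤ ≤ Eᵤ, where u = (i,j).

(I2) Eᵤ ≤ a∨Hᵤ∨H′ᵤ. For this instance put τ = {u}.

(I3) D(τ) ≤ a∨r(Γ), where τ∉Γ but τ has the same size as the members of Γ.

When an instance of (I1) appears and u is alive, assign a to Xᵤ and 0 to Yᵤ. When an instance of (I2) or (I3) appears and all members of τ are alive, assign 1 to Xᵤ and Yᵤ for each u∈τ, and stop. Let Λ be the set of indices that stay alive forever.

5.1(a) The construction never stops. Hence ω ∪ ω³ ⊆ Λ, and (I2) and (I3) are false whenever τ ⊆ Λ.

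(b) For u∈Λ, Dᵤ and Eᵤ are connected. For u∉Λ, Eᵤ ≤ Dᵤ = a.

(c) If u = (i,j)∈Λ, then Aᵢ∧Dᵤ ≤ Eᵤ and Aⱼ∧Dᵤ ≰ Eᵤ.

(d) If Aⱼ ≰ Aᵢ, then (i,j)∈Λ.

Proof: (a) Suppose a true instance of (I2) or (I3) stops the construction. Its left side then has degree t. For every u∉τ, the variable Xᵤ is assigned a or 0, so Eᵤ ≤ Dᵤ ≤ a. By 3.1(b), each formal join on the right side is a finite join of terms, and each term lies below some Dᵤ with u∉τ. Thus t ≤ a, a contradiction.

(b) Use 1.2(a) for the first claim, and the assignment made for (I1) for the second.

(c) The first inequality holds because Aᵢ is the floor of Yᵤ. If Aⱼ∧Dᵤ ≤ Eᵤ held, it would be enumerated and u would not stay alive.

(d) If u = (i,j)∉Λ, then (I1) is true, Dᵤ = a and Eᵤ = Aᵢ. Hence Aⱼ ≤ Aᵢ.■

Put dᵤ = a∨Dᵤ and eᵤ = a∨Eᵤ.

CODING THEOREM. Let a < t be finite, with t connected. Fixed formulas, with finite parameters from [a,t], define

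(i) in the interval [a,t] of **D**, a copy of (ω,+,·) whose i-th element is dᵢ;

(ii) in the interval [0,t] of **F**, the map dᵢ ↦ a∧Tᵢ.

Proof: (i) Work in K = [a,t], and let u∈Λ. By 1.2(b), dᵤ is join-prime in K. By 3.1(a) and the falsity of (I2), it is a component of a∨b with witness a∨Hᵤ. Since this witness is above the tags with other indices, the dᵤ with u∈Λ are distinct. For u∉Λ we have dᵤ = a.

Apply 4.2 to a∨b and the sequence of all dᵤ, obtaining v∈K. Let c ≤ v be a component of a∨b with witness h. Then a∨b ≤ v∨h, so c lies below the join of h and finitely many dᵤ. Hence c ≤ dᵤ for some u. Since c ≠ a, we have u∈Λ, and c = dᵤ by 4.1(a). Therefore

{dᵤ : u∈Λ} is the set of components of a∨b lying below v.

Next let τ ⊆ Λ have the size of the members of Γ. The meet of the dᵤ with u∈τ is a∨D(τ). By 3.1(a) and the falsity of (I3), it lies below a∨r(Γ) iff τ∈Γ. So the six relations are definable, and 2.1 applies.

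(ii) The same argument, with b′ and H′ᵤ, defines {eᵤ : u∈Λ}. By the falsity of (I2), dᵤ is the only tag above eᵤ. So dᵤ ↦ eᵤ is definable.

In [0,t], the element Dᵤ is the only join-prime c with a∨c = dᵤ. Indeed, neither c nor Dᵤ is below a, so each is below the other. Likewise Eᵤ is definable from eᵤ.

Every x ≤ a in **F** is some Aⱼ. So 5.1(c) and (d) give, for such x,

(†) x ≤ Aᵢ iff x∧Dᵤ ≤ Eᵤ for all pairs u∈Λ with first entry i.

By 2.1 the right side is a first-order condition on x and dᵢ. The greatest x ≤ a satisfying it is Aᵢ.■

## 6. Recognizing the standard models

To eliminate the parameters we compare models with one another, a technique familiar from the r.e. Turing degrees (see [12]).

Let **K** be a convex sublattice of **F** or of **L**ᵣₑ. Assume that its greatest element t is finite and connected, and that it contains a finite element strictly below t. A *code* is a tuple p of parameters from **K**, including the lower endpoint a, for which the formulas of part (i) of the Coding Theorem define in [a,t] a model Nₚ of PA⁻. Here PA⁻ is the finitely axiomatized theory of non-negative parts of discretely ordered rings.

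Being a code is a first-order condition. The elements of Nₚ are components in [a,t] of one of the parameters. By the Coding Theorem, some Nₚ is standard.

6.1 There is a formula μ(x,x′,z̄) with the following property. Let p, p′ be codes and k ≥ 1. Let c₀,…,cₖ be distinct elements of the model coded by p, and c′₀,…,c′ₖ distinct elements of the model coded by p′. Then for some z̄ in **K**, μ defines {(cᵢ,c′ᵢ) : i ≤ k}.

Proof: Let a, a′ be the lower endpoints of p, p′. Choose a witness hⱼ for cⱼ, and a finite Bⱼ ≤ cⱼ with Bⱼ ≰ hⱼ. Choose h′ⱼ and B′ⱼ similarly.

Take variables X₀,…,Xₖ and put Gᵢ = t∧Xᵢ. Search for i ≠ j such that

Bⱼ∧Gᵢ ≤ hⱼ∨Gⱼ or B′ⱼ∧Gᵢ ≤ h′ⱼ∨Gⱼ.

These conditions are r.e., because hⱼ and h′ⱼ are finite or r.e. If the search succeeds, assign 1 to Xᵢ and stop. That would give Bⱼ ≤ hⱼ or B′ⱼ ≤ h′ⱼ. So all these inequalities are false, and the Gᵢ are connected.

Put a″ = a∧a′ and gᵢ = a″∨Gᵢ. The gᵢ are join-prime in [a″,t]. They are pairwise incomparable, since gᵢ ≤ gⱼ would give Gᵢ ≤ hⱼ∨Gⱼ. Let

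m = ⋁ᵢ(cᵢ∧gᵢ) and m′ = ⋁ᵢ(c′ᵢ∧gᵢ).

By 4.1(a), m ≤ hⱼ∨Gⱼ for every j. Hence cⱼ∧gᵢ ≤ m iff i = j. Similarly, c′ⱼ∧gᵢ ≤ m′ iff i = j.

Now let μ say that x is a component of ⋁cᵢ in [a,t], that x′ is a component of ⋁c′ᵢ in [a′,t], and that some component g of ⋁gᵢ in [a″,t] satisfies x∧g ≤ m and x′∧g ≤ m′. By 4.1(b) this defines the required set.■

6.2 The set of codes p with Nₚ standard is definable in **K** without parameters.

Proof: Consider this condition on p: for every non-zero n∈Nₚ and every code p′, some instance of μ defines an injection of the segment [0,n] of Nₚ into a bounded segment of the model coded by p′. If Nₚ is standard, the condition holds by 6.1. If Nₚ is non-standard, it fails for a non-standard n and a code p′ of a standard model.■

DEGREES OF INTERPRETABILITY: FIRST THEOREM. The first-order theory of each of the following orders is recursively isomorphic to true first-order arithmetic:

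(i) **F** and **L**ᵣₑ;

(ii) the interval [0,Q] of either lattice;

(iii) the finite degrees x with R ≤ x ≤ Q.

Moreover, **G** and its interval [R,Q] interpret (ω,+,·) with parameters, so their theories are undecidable.

Proof: We first need a finite a with R ≤ a < Q, which we obtain as in [13], §3. From a Σ₁ sentence σ one can compute a finite theory [σ] which has a finite model if σ is true and proves R if σ is false. The set of σ with Q ≤ [σ] is r.e. and contains no true σ. Since the false Σ₁ sentences are not r.e., it omits some false σ. Take a = [σ]∧Q.

By 1.2(c), each order in (i)-(iii) now satisfies the assumptions on **K**. An arithmetical sentence is true iff it holds in Nₚ for some code p satisfying the condition of 6.2. Conversely, each of these orders has an arithmetical presentation. Both reductions can be made injective, so Myhill's isomorphism theorem applies.

For **G**, apply the Coding Theorem to [a,Q]. Undecidability follows by [19], since Q is finitely axiomatized and essentially undecidable.■

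## 7. The lattice of all theories

The Coding Theorem numbers only the finite theories below a given consistent one. In **L** we can remove this restriction, because joins may be taken over the surviving indices alone.

Take variables Xᵤ, Yᵤ for u∈J, where Yᵤ has floor Tᵢ if u = (i,j). Put Dᵤ = Xᵤ and Eᵤ = Xᵤ∧Yᵤ. No formal joins are needed. Enumerate the true instances of

(J1) Tⱼ∧Dᵤ ≤ Eᵤ, where u = (i,j);

(J2) E(τ) ≤ Dᵤ, where τ has one or two elements and u∉τ.

When an instance of (J1) appears and u is alive, assign 1 to Xᵤ and 0 to Yᵤ. When an instance of (J2) appears and all members of τ∪{u} are alive, assign 1 to both variables of each member of τ, and stop. Again let Λ be the set of indices that stay alive. It is co-r.e.

7.1(a) ω ∪ ω³ ⊆ Λ, and (J2) is false whenever τ∪{u} ⊆ Λ.

(b) For u∈Λ, Dᵤ and Eᵤ are connected.

(c) For x∈**L**, x ≤ Tᵢ iff x∧Dᵤ ≤ Eᵤ for all pairs u∈Λ with first entry i.

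Proof: Stopping would turn a true instance of (J2) into 1 ≤ 0. This gives (a), and (b) follows from 1.2(a).

In (c), the implication from left to right holds because Yᵤ has floor Tᵢ. Conversely, suppose x ≰ Tᵢ. Choose Tⱼ ≤ x with Tⱼ ≰ Tᵢ, and let u = (i,j). If (J1) were true, the resulting assignments would turn it into Tⱼ ≤ Tᵢ. So it is false. Hence u∈Λ and x∧Dᵤ ≰ Eᵤ.■

Our eight parameters are the following joins, taken in **L**:

b = ⋁{Dᵤ : u∈Λ},

b′ = ⋁{Eᵤ : u∈Λ},

r(Γ) = ⋁{D(σ) : σ∈Γ, σ ⊆ Λ}, for each Γ.

All are arithmetical ideals. For x, y∈**L** put

S(x) = {i∈ω : Dᵢ ≤ x} and Ind(y) = {i∈ω : Tᵢ ≤ y}.

Identifying y with Ind(y) interprets **L** in second-order arithmetic, that is, in the structure (ω,𝒫(ω),+,·,∈). We say that a relation on **L** is definable in second-order arithmetic if its image under Ind is.

DEGREES OF INTERPRETABILITY: SECOND THEOREM.

(i) **L**, with the eight parameters above, is bi-interpretable with second-order arithmetic.

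(ii) A relation on **L** is definable with parameters iff it is definable with parameters in second-order arithmetic.

(iii) A relation on **L** is definable without parameters iff it is invariant under all automorphisms of **L** and definable without parameters in second-order arithmetic.

(iv) The first-order theory of **L** is recursively isomorphic to true second-order arithmetic.

Proof: (i) By 7.1(a) and (b), both {Dᵤ : u∈Λ} and {Eᵤ : u∈Λ} are antichains of join-primes, indexed without repetitions. By 4.1(b) they are the sets of components of b and b′. By 7.1(a), Dᵤ is the only tag above Eᵤ. So Dᵤ ↦ Eᵤ is definable.

Let τ ⊆ Λ have the size of the members of Γ, and suppose D(τ) ≤ r(Γ). Since D(τ) is finite and connected, D(τ) ≤ D(σ) for some σ∈Γ with σ ⊆ Λ. By 7.1(a), σ ⊆ τ, and so σ = τ. Thus D(τ) ≤ r(Γ) iff τ∈Γ.

By 2.1 we obtain a definable copy of (ω,+,·) on {Dᵢ : i∈ω}. By 4.1(c), every subset of ω is S(x) for some x. This interprets second-order arithmetic in **L**.

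By 7.1(c), the map Dᵢ ↦ Tᵢ is definable. Hence so is the relation

S(x) = Ind(y).

This relation is the isomorphism between **L** and its copy inside the interpreted arithmetic. The isomorphism between second-order arithmetic and its copy inside the interpreted **L** is also definable, since the parameters are arithmetical and the sequence Dᵢ is recursive. This proves (i), and (ii) follows.

(iii) Call an arbitrary eight-tuple q from **L** *correct* if the formulas just used, with q as parameters, meet two conditions.

(C1) They define a model N of PA⁻, on a set of components of the first parameter, which satisfies induction for all sets of the form {n∈N : n lies below x in **L**}.

By 4.1(c) these are all the subsets of N. So (C1) implies that N is standard and that q interprets full second-order arithmetic.

(C2) They define a function ν from N to **L** such that y ↦ {i : ν(i) ≤ y} is an order isomorphism of **L** onto {Ind(z) : z∈**L**}, ordered by inclusion.

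Being of the form Ind(z) is an arithmetical property of a set of numbers. So correctness is first-order in **L**, without parameters. Each correct q determines an automorphism α of **L** by

Ind(α(y)) = {i : ν(i) ≤ y}.

Our original tuple is correct, with α the identity.

Let Ψ be invariant, and definable without parameters in second-order arithmetic. Then Ψ(ȳ) holds iff Ψ(α(ȳ)) holds for some correct q. The latter is expressed in **L** by evaluating the definition of Ψ, in the arithmetic interpreted by q, on the sets {i : ν(i) ≤ y}. The converse implication is immediate.

(iv) A second-order sentence is true iff it holds in the arithmetic interpreted by some correct q. The interpretation Ind gives the opposite reduction, and Myhill's theorem applies again.■

In particular:

7.2 The local degree of Q, of PA, of ZF, or of any other r.e. theory is first-order definable in **L** without parameters iff it is fixed by every automorphism of **L**.

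## 8. Automorphisms and the one-dimensional variant

Since **F** is the set of compact elements of its ideal lattice **L**, the two lattices have the same automorphisms.

8.1(a) An automorphism of **L** fixing the eight parameters of §7 is the identity.

(b) Let a be a consistent finite theory. For every automorphism Φ, the set {(i,j) : Φ(a∧Tᵢ) = Tⱼ} is arithmetical. So automorphisms have only countably many restrictions to the interval [0,a] of **L**.

(c) The orbit of the local degree of an r.e. theory is countable and consists of arithmetical ideals.

Proof: (a) Such an automorphism fixes each element of the defined copy of ω. Hence it fixes each Tᵢ, and so each ideal.

(b) Apply the Coding Theorem in **F** with t = 1. The images of its parameters under Φ define, by the same formulas, a copy of (ω,+,·) and the map sending its i-th element to Φ(a∧Tᵢ). Every relation definable with parameters in **F** is arithmetical on indices, because the order is r.e. The i-th element of the copy is reached by i successor steps, so the displayed set is arithmetical.

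(c) For consistent theories, combine (b) with 3.2. The inconsistent degree is fixed.■

We close with a variant for which the existence of automorphisms can be decided. Write M ▷₁ N if M interprets N by a map whose domain is a subset of M itself. Parameters and a defined equality are still allowed. For finite theories, let A ≤₁ B mean that every model M of B satisfies M ▷₁ N for some model N of A.

8.2 The degrees of finite theories under ≤₁ have an automorphism of infinite order.

Proof: Let M⁺ be M with one new point, marked by a new predicate. We claim that, for infinite M and N,

M ▷₁ N iff M⁺ ▷₁ N⁺.

The implication from left to right is clear. Conversely, let π interpret N⁺ in M⁺. Its restriction to M omits at most one value. After composing π with a transposition of N⁺, which is definable with parameters, we may assume that it omits no point of N. Relations on M definable in M⁺ are definable in M, so M ▷₁ N.

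For A without finite models, let A⁺ axiomatize the structures M⁺ with M ⊨ A. By the claim, A ≤₁ B iff A⁺ ≤₁ B⁺.

Let A⁻ describe the result of deleting a point from a model of A, keeping as new primitives all relations obtained by putting that point into some argument places. Then (A⁻)⁺ has the same degree as A. So A ↦ A⁺ is an automorphism of the degrees without finite models. The theories with finite models lie strictly below all of these, and we extend the map to them by the identity.

Always A ≤₁ A⁺, so it remains to find one A with A⁺ ≰₁ A. Choose a program e that does not halt, but whose machine, described in the Appendix, halts after s steps in some model 𝒦 of PA. Such an e exists because non-halting is not r.e. Let A be the clock theory C(e) of the Appendix. It has no finite models.

Inside 𝒦, the computation gives a coded model M of A with s+1 elements, and every coded model of A has exactly that size. Any N with M ▷₁ N is isomorphic to a coded structure of size at most s+1. A coded model of A⁺ has size s+2. Hence A⁺ ≰₁ A.■

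This automorphism becomes trivial once tuples are allowed, since an infinite M then interprets M⁺. Whether **L** itself is rigid remains open. By 7.2, rigidity would give Q, and the local degree of every r.e. theory, a definition in terms of the order alone.

## R E F E R E N C E S

[1] Z. Damnjanovic, Mutual interpretability of weak essentially undecidable theories, *J. Symbolic Logic* 87 (2022), 1374-1395.

[2] S. Feferman and R. L. Vaught, The first order properties of products of algebraic systems, *Fund. Math.* 47 (1959), 57-103.

[3] F. Ferreira and G. Ferreira, Interpretability in Robinson's Q, *Bull. Symbolic Logic* 19 (2013), 289-317.

[4] H. Friedman, Interpretations, according to Tarski, Tarski Lectures, Berkeley, 2007.

[5] D. Guaspari, Partially conservative extensions of arithmetic, *Trans. Amer. Math. Soc.* 254 (1979), 47-68.

[6] S. C. Kleene, Finite axiomatizability of theories in the predicate calculus using additional predicate symbols, *Mem. Amer. Math. Soc.* 10 (1952), 27-68.

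[7] J. Krajíček, Some theorems on the lattice of local interpretability types, *Z. Math. Logik Grundlagen Math.* 31 (1985), 449-460.

[8] T. Kurahashi and A. Visser, Certified Σ₁-sentences, arXiv:2306.13049.

[9] J. Mycielski, A lattice of interpretability types of theories, *J. Symbolic Logic* 42 (1977), 297-305.

[10] J. Mycielski, P. Pudlák and A. S. Stern, A lattice of chapters of mathematics, *Mem. Amer. Math. Soc.* 84 (1990), no. 426.

[11] A. Nies, Effectively dense Boolean algebras and their applications, *Trans. Amer. Math. Soc.* 352 (2000), 4989-5012.

[12] A. Nies, R. A. Shore and T. A. Slaman, Interpretability and definability in the recursively enumerable degrees, *Proc. London Math. Soc.* 77 (1998), 241-291.

[13] F. Pakhomov, J. Murwanashyaka and A. Visser, There are no minimal essentially undecidable theories, arXiv:2207.08174.

[14] P. Pudlák, Some prime elements in the lattice of interpretability types, *Trans. Amer. Math. Soc.* 280 (1983), 255-275.

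[15] V. Yu. Shavrukov, Effectively inseparable Boolean algebras in lattices of sentences, *Arch. Math. Logic* 49 (2010), 69-89.

[16] V. Yu. Shavrukov and A. Visser, Uniform density in Lindenbaum algebras, *Notre Dame J. Formal Logic* 55 (2014), 569-582.

[17] S. G. Simpson, First-order theory of the degrees of recursive unsolvability, *Ann. of Math.* 105 (1977), 121-139.

[18] T. A. Slaman and W. H. Woodin, Definability in degree structures, manuscript, 2005.

[19] A. Tarski, A. Mostowski and R. M. Robinson, *Undecidable Theories*, North-Holland, 1953.

[20] A. Visser, Why the theory R is special, in *Foundational Adventures*, College Publications, 2014, 7-23.

## A P P E N D I X

WAITING LEMMA. From a finite theory A and a program e one can compute a finite theory W(A,e) such that

(i) A ≤ W(A,e);

(ii) if e halts with a finite theory B as output, then W(A,e) has degree A∨B;

(iii) if e does not halt, then W(A,e) is connected.

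Proof: We combine Trakhtenbrot's description of computations with a satisfaction predicate of the kind used by Kleene [6]. The argument for (iii) is in the spirit of Pudlák's theorem [14].

*The clock.* Every sentence can be rewritten using only ¬, & and ∃, so that each predicate occurs with just one list of distinct variables. To do this, replace P(x₁,…,xₖ) by

∃v₁…∃vₖ (v₁=x₁ & … & vₖ=xₖ & P(v₁,…,vₖ)),

with fixed fresh variables v₁,…,vₖ. Number the variables and the distinct subformulas φᵢ of the result. Its syntax is then given by seven finite relations on numbers:

Root(i): φᵢ is the whole sentence;

Neg(i,j): φᵢ is ¬φⱼ;

And(i,j,k): φᵢ is φⱼ & φₖ;

Ex(i,v,j): φᵢ is ∃v φⱼ;

Eq(i,v,w): φᵢ is v=w;

Atom(i): φᵢ is atomic and not an equation;

Arg(i,v): φᵢ is such an atom and v occurs in it.

From e, compute a Turing machine which runs e, rewrites the output as above, and marks these relations on seven output tapes. The tape for a k-ary relation is k-dimensional. All heads start at the origin and move at most one cell per step.

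The theory C(e) has one sort I. It says that I is linearly ordered with a least element, and that every non-last element has an immediate successor. Further relations on I give the state, head positions and tape contents at each time. The axioms prescribe the initial configuration and the transition from each time to its successor. They say that a time is last iff its state is the halting state. Finally, they say that the seven relations hold exactly of the cells marked at a last time.

By induction, the n-th element of any model, if it exists, carries the true n-th configuration. So if the machine halts after s steps, C(e) has exactly one model up to isomorphism. This model has s+1 elements and displays the syntax of the output. If the machine does not halt, all models of C(e) are infinite.

*The theory.* W(A,e) has four disjoint non-empty sorts I, O, O′ and P. Write S for I ∪ O ∪ O′. There is an application function P×I → S, written f(i), and a relation Sat ⊆ I×P. The axioms are the universal closures of:

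(W1) I is a model of C(e), and O′ is a model of A.

(W2) If f(i) = g(i) for all i∈I, then f = g.

(W3) For f∈P, i∈I and s∈S there is an element f[i:=s] of P which has value s at i and agrees with f elsewhere.

(W4) Neg(i,j) → (Sat(i,f) ↔ ¬Sat(j,f)).

(W5) And(i,j,k) → (Sat(i,f) ↔ Sat(j,f) & Sat(k,f)).

(W6) Ex(i,v,j) → (Sat(i,f) ↔ ∃o∈O Sat(j,f[v:=o])).

(W7) Eq(i,v,w) → (Sat(i,f) ↔ f(v) = f(w)).

(W8) Atom(i) & ∀v (Arg(i,v) → f(v) = g(v)) → (Sat(i,f) ↔ Sat(i,g)).

(W9) Root(i) → Sat(i,f).

Clause (i) is immediate from (W1).

*Proof of (ii).* Suppose e outputs B. In any model of W(A,e) the sort I is finite. By (W2) and (W3), P therefore consists of all functions from I to S.

Each predicate of B occurs in a single atom φᵢ, with variables v₁,…,vₖ. Interpret it on O by the set of tuples (f(v₁),…,f(vₖ)) such that f is O-valued and Sat(i,f). By (W4)-(W8) and induction on subformulas, Sat(i,f) holds for an O-valued f iff f satisfies φᵢ in this structure. By (W9) the structure is a model of B. Hence A∨B ≤ W(A,e).

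Conversely, take a model of A∨B, with a model of A on O′ and a model of B on O. The finite model I of C(e), the set S, and the set P of all functions from I to S are interpretable in it. For each subformula φᵢ, let Sat(i,f) mean that f satisfies φᵢ. Here quantifiers range over O, and predicates are false of arguments outside O. For other i, let Sat(i,f) be false. This is definable because I is finite, and (W1)-(W9) hold. Hence W(A,e) ≤ A∨B.

*Proof of (iii).* Suppose e does not halt, and let π interpret a model of W(A,e) in M⊔N. The sort I of this model is infinite.

Separate the coordinates lying in M from those lying in N. We may then regard π as a partial map on X×Y, where X is a finite disjoint union of powers of M, and Y is a finite disjoint union of powers of N. We use the following case of the Feferman-Vaught theorem [2]:

Every subset of Xᵏ×Yˡ definable in M⊔N is a finite union of rectangles U×V, with U definable in M and V definable in N.

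Let Z be a definable subset of the interpreted model. Call Z *M-large* if the sets Z ∩ {π(x,y) : x∈X}, for y∈Y, have no common finite bound on their sizes. Define *N-large* symmetrically.

Claim 1: If Z is not N-large, there is a finite Y₀ ⊆ Y with Z ⊆ π(X×Y₀).

For x∈X, consider the relation on Y given by "π(x,y) and π(x,y′) are defined, equal, and in Z". It is a partial equivalence relation with finitely many classes. By the decomposition into rectangles, only finitely many such relations occur as x varies. Let Y₀ meet every class of each of them. This proves the claim.

If Z is not M-large either, Claim 1 shows that Z is finite. Since I is infinite, we may therefore assume by symmetry that I is M-large.

Let App ⊆ X³×Y³ consist of the points ((x,x′,x″),(y,y′,y″)) such that π(x″,y″) is an element of P sending π(x,y)∈I to π(x′,y′)∈S. Write App as a union of r rectangles.

Claim 2: S is not N-large.

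Suppose it is. Choose distinct elements iⱼ = π(xⱼ,y) of I, for j = 0,…,r, with a common y. Choose distinct elements sⱼ = π(x′,y′ⱼ) of S, for j = 0,…,r, with a common x′. By (W3), some f = π(x″,y″) satisfies f(iⱼ) = sⱼ for all j.

The r+1 points ((xⱼ,x′,x″),(y,y′ⱼ,y″)) lie in App. Two of them, with indices j ≠ k, lie in the same rectangle. Then ((xⱼ,x′,x″),(y,y′ₖ,y″)) lies in App too. So f(iⱼ) = sₖ, a contradiction.

By Claims 1 and 2, S ⊆ π(X×Y₀) for some finite Y₀.

Claim 3: There is a finite Y₁ ⊆ Y with P ⊆ π(X×Y₁).

Call z, z′∈Y equivalent if, for all y, y′∈Y₀, the triples (y,y′,z) and (y,y′,z′) belong to the Y-sides of the same rectangles of App. There are finitely many classes. Let Y₁ be a set of representatives.

Let f = π(x″,z)∈P, and let z′∈Y₁ be equivalent to z. Every argument and every value of f has a preimage in X×Y₀. Hence π(x″,z′) is an element of P with the same values as f. By (W2) it equals f. This proves the claim.

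So π maps part of X×(Y₀∪Y₁) onto the whole model. The set X×(Y₀∪Y₁) is a finite disjoint union of powers of M. By the decomposition into rectangles, the restrictions to it of the domain of π, and of the preimages of equality and of the primitive relations, are definable in M. Therefore M ▷ W(A,e).■
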